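# Thermal Schwinger pair production at arbitrary coupling: prefactors and a tricritical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the tunnelling rate for thermal Schwinger pair production at arbitrary coupling, beyond exponential accuracy. In weak fields we find closed forms for the action and fluctuation prefactor of the circular instanton, up to and just above $T=gE/2m$, and of the wavy instanton at high temperatures. At intermediate temperatures we reduce the rate to a field-independent problem. Its symmetry places a single transition between the two instantons, if there is one, at $T=gE/\sqrt2m$. Working exactly in $\kappa=g^3E/m^2$, we also show that the transition to the sphaleron changes from second to first order at $\kappa\approx1.20$.

## I. Introduction

An electric field decays by producing charged pairs [1], and a bath of thermal photons makes it decay faster. The dual process produces magnetic monopoles, whose large charge rules out perturbation theory. In weak fields the rate can nevertheless be calculated at any coupling, using worldline instantons [2].

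Gould and Rajantie carried out this calculation at finite temperature, to exponential accuracy [3]. For particles of mass $m$, charge $g$ and spin $s=0$ or $1/2$ in a field $E$, the relevant parameters are

$$
\epsilon:=\frac{gE}{m^2}\ll1,\qquad \kappa:=g^2\epsilon,\qquad \tilde T=\frac1{\tilde\beta}:=\frac{mT}{gE}.
$$

They found three kinds of solution: closed loops (C), pairs of wavy lines (W), and pairs of straight lines, the sphaleron (S). As $\kappa\to0$ with $\tilde T>1/2$, the instanton approaches the lemon shape of Refs. [5–7]. Their analytic expansion diverges at $\tilde T=1/2$, and their numerical calculations, for $\kappa\le1$, could not resolve that region. They placed the C–W transition near $\tilde T=1/2$ and found the W–S transition to be of second order. The prefactor and the phase diagram at larger $\kappa$ were left open.

Gould, Rajantie and Xie later calculated the prefactor of the sphaleron [4]. Torgrimsson calculated the rate in the lemon regime at order $g^4$ [8]. To our knowledge, no prefactor is known to all orders in the coupling between $\tilde T\approx1/2$ and the sphaleron regime.

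In this paper we address both open problems.

1. We obtain the weak field rates of the C and W instantons, including prefactors, in Eqs. (11) and (16).
2. Between the ranges of these two formulae, we determine the field dependence of the rate, Eq. (20), and a duality that constrains the phase diagram, Eq. (21).
3. We determine the order of the W–S transition exactly in $\kappa$, Eq. (27), and find a tricritical point just outside the range explored in Ref. [3].

In Sec. II we state the framework and its assumptions. In Sec. III we calculate the weak field rates, and in Sec. IV we turn to arbitrary $\kappa$. In Sec. V we conclude. We set $c=\hbar=k_B=1$. All numbers quoted are evaluations of the formulae given.

## II. Worldline expression

We use the framework of Refs. [2–4]. In the tunnelling regime the rate per unit volume is $\Gamma=-2\,\mathrm{Im}\log Z/\mathcal V$, where $\mathcal V$ is the Euclidean four-volume and $Z$ is the partition function of the metastable thermal state. We evaluate it in the dilute instanton gas approximation. With lengths in units of $m/gE$, a worldline configuration has weight $\mathrm e^{-\tilde S/\epsilon}$, where

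$$
\tilde S=L-\mathcal A+\kappa V,\qquad
V=\frac1{8\pi^2}\sum_{n\in\mathbb Z}\oint\!\!\oint\frac{\mathrm dx\cdot\mathrm dx'}{(x-x'-n\tilde\beta e_4)^2}. \tag{1}
$$

Here $L$ is the length and $\mathcal A$ is the area enclosed in the 3–4 plane. We regularise $V$ by adding $\delta^2$ to the denominator and subtracting the mass counterterm [9]. We write $V_\delta$ when the cut-off is kept finite. It is convenient to define

$$a:=\kappa/4\pi .$$

The action (1) has the self-force instability of a point charge at wavelengths $O(\kappa)$. As in Ref. [4], we take these modes only to renormalise the parameters.

We need two earlier results. At zero temperature and small $\kappa$ the rate is [2,3]

$$
\Gamma=(2s+1)\frac{m^4\epsilon^2}{8\pi^3}\,\mathrm e^{-(\pi-\kappa/4)/\epsilon}. \tag{2}
$$

At fixed $\tilde T<1/2$ the action is $\pi+\kappa V_1+O(\kappa^2)$, where [3,10]

$$
V_1(\tilde T)=-\frac14-\frac12\sum_{n=1}^\infty\frac{(q_n-\frac12)^2}{q_n},\qquad q_n:=\sqrt{\frac14-\frac{\tilde T^2}{n^2}} . \tag{3}
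$$

## III. Instantons in weak fields

In this section we take $\epsilon\to0$ at fixed, arbitrary $g$. As $\kappa/\epsilon=g^2$, finding the rate itself requires both the fluctuation determinant and the action through $O(\kappa)$.

### A. The non-relativistic neck

For small $\kappa$, the interaction matters at leading order only where two strands of worldline come close. We call such a region a neck. Consider two nearly antiparallel strands a distance $r$ apart, and let a dot denote the derivative along their common direction. Their lengths give the kinetic term $\dot r^2/4$, and their interaction gives $-a/r$. Hence

$$
\tfrac14\dot r^2=p^2(r):=w+\sigma r-\frac ar , \tag{4}
$$

where $w$ is a constant. We have $\sigma=-1$ if the area $\mathcal A$ lies between the strands, and $\sigma=+1$ otherwise.

All terms balance for $r,w=O(\kappa^{1/2})$. The neck then has length $O(\kappa^{1/4})$ and contributes $O(\kappa^{3/4})$ to the action. Relativistic, magnetic and retardation effects are smaller by a factor $O(\dot r^2)$, so they contribute $O(\kappa^{5/4})$.

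A relative displacement $\rho$ in the 1 or 2 direction has Lagrangian $\dot\rho^2/4+a\rho^2/2r^3$, so

$$\ddot\rho=2a\rho/r^3. \tag{5}$$

We solve this with the Levi-Civita transformation of the Kepler problem [11], setting $\rho=\sqrt r\,\phi(\tau)$ with $\dot\tau=1/r$. Then

$$r^{3/2}\ddot\rho=\phi_{\tau\tau}+\left(\tfrac12r\ddot r-\tfrac14\dot r^2\right)\phi .$$

By Eq. (4) the bracket equals $2a/r-w$. For either sign of $\sigma$, Eq. (5) therefore becomes

$$\phi_{\tau\tau}=w\,\phi. \tag{6}$$

Below, $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $k$, and $k'^2:=1-k^2$. The integrals we need are collected in Appendix A.

### B. Low temperature

#### 1. The action

Define $d:=\tilde\beta-2$. For small $d$, the top of the C instanton forms a neck with the bottom of its thermal image. It was noted in Ref. [3] that this neck is non-relativistic, with $y:=x^3$ playing the role of time.

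We write the loop as $x^4=\pm\ell(y)/2$, so that the gap is $r=\tilde\beta-\ell$. From Eq. (1) we separate the local action

$$
\tilde S_{\rm loc}=\int\mathrm dy\left[\sqrt{4+\dot\ell^2}-\ell-\frac{a\chi(\ell)}{r}\right].
$$

Here $\chi$ is any smooth function equal to 0 near $\ell=0$ and to 1 near $\ell=2$.

The remainder $\tilde S-\tilde S_{\rm loc}$ is a regular perturbation. This is because the curvature of the loop is bounded, and the corrections to the Coulomb term carry a factor $\dot r^2$ or $r\ddot r$, which cancels the $1/r$. For $d=O(\kappa^{1/2})$ the loop differs from the unit circle by $O(\kappa^{1/4})$. The remainder is thus a constant times $\kappa$, up to $O(\kappa^{5/4})$.

Let $\Pi$ be the momentum conjugate to $\ell$. At the two tips of the loop, $\ell=0$ and $\Pi=\pm1$. This fixes the first integral,

$$2\sqrt{1-\Pi^2}=\ell+a\chi/r ,$$

and gives $\tilde S_{\rm loc}=2\int\Pi\,\mathrm d\ell$, integrated up to the turning point. In the neck $\Pi^2=p^2-p^4/4$, with $w=-d$ and $\sigma=+1$. Outside the neck we may expand in $a$, which again gives a constant times $\kappa$. Subtracting the action $\pi$ of the unit circle leaves

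$$
\Phi:=\lim_{R\to\infty}\left[2\int_{r_0}^R\sqrt{r-d-\frac ar}\,\mathrm dr-\frac43(R-d)^{3/2}\right],
$$

where $r_0$ is the turning point. The result is

$$
\Phi=\frac43\Delta^{3/2}\left[(1-2k^2)\mathsf E-k'^2\mathsf K\right],\qquad
\Delta:=\sqrt{d^2+4a},\qquad k^2=\frac12\left(1-\frac d\Delta\right). \tag{7}
$$

For $d\gg\sqrt a$ we have $\Phi\to-\kappa/(4\sqrt d)$, which is exactly the divergent part of $\kappa V_1$. Matching to Eq. (3) then fixes the $O(\kappa)$ constant, and

$$
\tilde S_C=\pi+\Phi+\kappa\,\mathcal R(\tilde T)+O(\kappa^{5/4}). \tag{8}
$$

Here $\mathcal R:=V_1+1/(4\sqrt d)$ for $\tilde T<1/2$. For $\tilde T\ge1/2$ it takes its limiting value,

$$
\mathcal R=\frac14\left[1-\sum_{n=2}^\infty\frac{\left(1-\sqrt{1-n^{-2}}\right)^2}{\sqrt{1-n^{-2}}}\right]\approx0.243 .
$$

Equation (8) holds for $0\le\tilde T\le1/2+O(\kappa^{1/2})$. At $\tilde T=1/2$ it gives $\tilde S_C\approx\pi-0.524\,\kappa^{3/4}+0.243\,\kappa$.

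The minimum gap, $r_0=(\Delta+d)/2$, is positive for either sign of $d$. For $-d\gg\sqrt a$ we have $\Phi\to-\frac43|d|^{3/2}$, which reproduces the lemon action near $\tilde T=1/2$. The C instanton therefore becomes a lemon without changing its topology.

#### 2. The prefactor

We compare the determinant with that of the circle, which gives the prefactor in Eq. (2). Fluctuations in the 3–4 plane decouple from transverse ones by reflection symmetry. The spin factor is $2s+1$, as for the circle [3].

In the plane, the path integral describes a pair propagating in $y$ from one tip to the other. Integrating over the positions of the tips sets the total momentum and the energy conjugate to $y$ to zero. What remains is a one-dimensional Green's function for $\ell$ at fixed energy. Its semiclassical amplitude depends only on the velocities at the end points and on the number of turning points [12]. Both are the same as for the circle, since $\chi=0$ near the tips. This factor is therefore unchanged, and so is the single negative mode.

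Transverse fluctuations that are even under $x^4\to-x^4$ describe free motion of the centre of mass, and are also unchanged. The odd ones obey Eq. (5) and vanish at the tips. By the Gelfand–Yaglom formula [13], their two components contribute a factor $\pi/J$ relative to the circle. Here $J$ is the value at the second tip of the solution that leaves the first tip with unit slope.

We measure $y$ by arc length from the neck, so the tips are at $y\approx\pm\pi/2$. On leaving the neck, $\sqrt r\approx|y|$ and $|\tau|\approx\tau_0-1/|y|$, where $\tau_0=\mathsf K/\sqrt\Delta$. By Eq. (6), the solution that matches $y+\pi/2$ on the left is

$$
\rho=\sqrt r\left[\frac{\pi}{2}\,\frac{\sin\!\big(\sqrt d\,(\tau+\tau_0)\big)}{\sqrt d}-\cos\!\big(\sqrt d\,(\tau+\tau_0)\big)\right].
$$

On the right it is again linear in $y$. Evaluating it at $y=\pi/2$ gives

$$
J=\frac{\pi^2}{4}\frac{\sin\Theta}{\sqrt d}-\pi\cos\Theta-\sqrt d\sin\Theta,\qquad \Theta:=2\mathsf K\sqrt{d/\Delta}. \tag{9}
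$$

For $d=O(\sqrt a)$ the first term is $O(a^{-1/4})$ and dominates. For $d\gg\sqrt a$ we have $\Theta\approx\pi(1-3a/4d^2)$. In both cases

$$
\frac J\pi=\left(1+\frac{\pi\sin\Theta}{4\sqrt d}\right)\left[1+O(\kappa^{1/4})\right]. \tag{10}
$$

The rate is thus

$$
\boxed{\;\Gamma_C=(2s+1)\frac{m^4\epsilon^2}{8\pi^3}\left(1+\frac{\pi\sin\Theta}{4\sqrt d}\right)^{-1}\mathrm e^{-(\pi+\Phi)/\epsilon-g^2\mathcal R}.\;} \tag{11}
$$

For $d<0$, $\sin\Theta/\sqrt d$ means $\sinh|\Theta|/\sqrt{|d|}$.

The relative errors are $O(g^2\kappa^{1/4})$ from the action, $O(\kappa^{1/4})$ from the determinant, and $O(\epsilon\kappa^{-3/4})$ from non-Gaussian fluctuations of the neck. At fixed $g$ all three are $O(\epsilon^{1/4})$.

### C. High temperature

For $\tilde T=O(\kappa^{-1/4})$ the whole W instanton is non-relativistic. It solves Eq. (4) with $\sigma=-1$ and energy $m(2-w)$. This is the Coulomb barrier familiar from field ionisation [14]. Its action was expanded about the sphaleron in Ref. [3].

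The turning points are $r_+=\sqrt a/k'$ and $r_-=k'\sqrt a$, with $w=r_++r_-$. The period and the reduced action $\Sigma:=2\int p\,\mathrm dr$ are

$$
\tilde\beta=2\sqrt{r_+}\,\mathsf E,\qquad \Sigma=\tfrac43r_+^{3/2}\mathsf Q,\qquad \mathsf Q:=(2-k^2)\mathsf E-2k'^2\mathsf K . \tag{12}
$$

Differentiating gives

$$\frac{\mathrm d^2\Sigma}{\mathrm dw^2}=\frac{\mathrm d\tilde\beta}{\mathrm dw}=\frac{\mathsf Q}{k^4\sqrt{r_+}}>0 . \tag{13}$$

Each temperature below $\tilde T_{WS}\approx1/(\pi a^{1/4})$ therefore determines a unique $k$. The action, $(2-w)\tilde\beta+\Sigma$, is

$$
\tilde S_W=2\tilde\beta-\tfrac23r_+^{3/2}\left[(2-k^2)\mathsf E+4k'^2\mathsf K\right]+O(\kappa^{5/4}). \tag{14}
$$

In one period $\tau$ advances by $2\mathsf K/\sqrt{r_+}$. By Eq. (6), transverse solutions are multiplied by $\mathrm e^{\pm u}$, where

$$u=2\mathsf K\sqrt{2-k^2}.$$

In the rate formula for a periodic instanton [15,16], each transverse direction contributes $1/(2\sinh(u/2))$ to the thermal flux. Including the spins and the centre of mass motion, with mass $2m$, we have

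$$
\Gamma_W=(2s+1)^2\left(\frac{mT}{\pi}\right)^{3/2}\int\frac{m\,\mathrm dw}{2\pi}\,\frac{\mathrm e^{-[(2-w)\tilde\beta+\Sigma(w)]/\epsilon}}{4\sinh^2(u/2)} . \tag{15}
$$

The saddle point is given by Eq. (12) and its width by Eq. (13). Using $mT=m^2\epsilon\tilde T$, we find

$$
\boxed{\;\Gamma_W=\frac{(2s+1)^2\,m^4\epsilon^2\,k^2\;\mathrm e^{-\tilde S_W/\epsilon}}{16\pi^2\sqrt{r_+\mathsf E^3\mathsf Q}\;\sinh^2\!\big(\mathsf K\sqrt{2-k^2}\big)} .\;} \tag{16}
$$

The relative error is again $O(\epsilon^{1/4})$, at fixed $g$ and fixed $0<k<1$. As $k\to0$ the transverse factor becomes $\sinh^2(\pi/\sqrt2)$. This agrees with the corresponding factor in the sphaleron rate of Ref. [4] at $\tilde T_{WS}$.

### D. Intermediate temperature

#### 1. Separation of scales

At fixed $\tilde T>1/2$ the instanton approaches a chain of lemons. Each has action $\gamma+\sin\gamma$, where $\gamma:=2\arcsin(1/2\tilde T)$ is the interior angle at its tips. The interaction on this chain is [3]

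$$
V_\delta=\nu(\gamma)\log\delta+f(\gamma)+o(1),\qquad
\nu(\gamma)=\frac{1+(\frac\pi2-\gamma)\cot\gamma}{\pi^2}. \tag{17}
$$

This defines $f$ as a definite integral over known circular arcs.

Where two lemons meet, two strands cross. The crossing is resolved by a neck of size $O(\kappa)$, on which scale the area term is negligible. After rescaling by $\kappa$, the neck is a stationary point of $L+V$. Its only parameter is the angle $\theta$ at which its two strands diverge.

For the W instanton the strands run along $x^4$, and $\theta=\gamma$. For the C instanton they run along $x^3$, and $\theta=\pi-\gamma$. The two resolutions are related by a rotation through $\pi/2$, as observed in Ref. [3], so they solve the same problem.

For small $\theta$ the neck is given by Eq. (4), with $w=\theta^2/4$ and the term $\sigma r$ dropped. For $\theta=O(1)$ it is as small as the classical radius of the particle, and we have not solved for it. The following results apply at those angles for which it exists.

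Let $X_\theta$ denote two straight lines crossing at angle $\theta$, and define

$$h(\theta):=(L+V)[\text{neck}]-(L+V_\delta)[X_\theta]+\nu(\theta)\log\delta .$$

The difference is taken in a large disc, and is independent of $\delta$. It converges as the disc grows, because the force between the arms falls as the inverse square of the distance, so they depart from $X_\theta$ only logarithmically.

We now replace the crossing of the lemons by the neck. Outside a disc of radius $\kappa^{1/2}$, $L-\mathcal A$ is stationary and $V$ changes by $o(1)$. Inside it, the area changes by $o(\kappa)$. By the scale invariance of $V$, the replacement adds $\kappa[h(\theta)-\nu\log(\delta/\kappa)]$ to the action. As $\nu(\pi-\gamma)=\nu(\gamma)$, for either topology

$$
\tilde S=\gamma+\sin\gamma+\kappa\left[\nu(\gamma)\log\kappa+f(\gamma)+h(\theta)\right]+o(\kappa). \tag{18}
$$

The determinant separates in the same way. Seen from the arcs, the neck is a local vertex with four legs. Its determinant is independent of $E$, because the field is negligible on its scale. Each arc contributes a propagator around the thermal circle in the external field. Up to phases that cancel between the arcs, this is [1]

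$$
G=\frac{gE}{16\pi^2}\int\frac{\mathrm d\xi}{\xi\sin\xi}\,\mathrm e^{-(\xi+\frac14\tilde\beta^2\cot\xi)/\epsilon}.
$$

The arc corresponds to the saddle at $\xi=\gamma/2$, which gives

$$
G^2=\frac{m^4\epsilon^3}{32\pi^3\gamma^2\sin\gamma}\,\mathrm e^{-(\gamma+\sin\gamma)/\epsilon}. \tag{19}
$$

Writing $2H(\theta,g)$ for the vertex factor, including spin, we obtain

$$
\Gamma=\frac{H(\theta,g)\,m^4\epsilon^3}{16\pi^3\gamma^2\sin\gamma}\;\kappa^{-g^2\nu(\gamma)}\,\mathrm e^{-g^2[f(\gamma)+h(\theta)]}\,\mathrm e^{-(\gamma+\sin\gamma)/\epsilon}. \tag{20}
$$

At fixed $\tilde T$ and $g$, the factor multiplying the lemon exponential is therefore proportional to $E^{\,3-g^2\nu(\gamma)}$. As $g\to0$ this is the power $E^3$ found by Torgrimsson [8].

Equation (20) also provides a check on Eqs. (11) and (16), which were normalised independently. For $k\to1$ we use $\mathrm e^{2\mathsf K}\approx16/k'^2$, and their prefactors become

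$$
\text{C}:\quad(2s+1)\frac{g^2m^4\epsilon^3}{8\pi^5\theta^3},\qquad\qquad
\text{W}:\quad(2s+1)^2\frac{g^2m^4\epsilon^3}{8\pi^3\theta^5}.
$$

For C we have $\gamma^2\sin\gamma\approx\pi^2\theta$, and for W we have $\gamma^2\sin\gamma\approx\theta^3$. For scalars, both results thus give $H=2g^2/\theta^2$, as the rotation symmetry requires.

#### 2. The C–W transition

From Eq. (18),

$$
\tilde S_C-\tilde S_W=\kappa\left[h(\pi-\gamma)-h(\gamma)\right]+o(\kappa).
$$

The map $\gamma\to\pi-\gamma$ reverses this difference, and it also exchanges the conditions for the two solutions to exist. It relates temperatures satisfying

$$\tilde T^{-2}+\tilde T'^{-2}=4. \tag{21}$$

Hence, to this order, W dominates at $\tilde T$ if and only if C dominates at $\tilde T'$. In particular, W cannot dominate at all $\tilde T>1/2$. If there is a single transition between the two, it must lie at the fixed point,

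$$\lim_{\kappa\to0}\tilde T_{CW}=1/\sqrt2 , \tag{22}$$

rather than at the value $1/2$ adopted in Refs. [3,4]. The argument uses only Euclidean invariance and charge conjugation, so it does not depend on the internal structure of the particles. It concerns the limit $\kappa\to0$, and does not conflict with the numerical solutions of Ref. [3] at finite $\kappa$.

## IV. Arbitrary $\kappa$

We now consider the W–S transition without expanding in $\kappa$. We use the method of Refs. [17,18], in which the order of the transition is read off from the periodic solutions that branch from the sphaleron.

Take two oppositely oriented worldlines $x^3=\pm z(t)$, where $t:=x^4$, and write $z_\pm:=z(t\pm v/2)$. The sum over thermal images extends the range of $v$ to the real line. The free energy $F:=\tilde T\tilde S$ is then

$$
F=\left\langle2\sqrt{1+\dot z^2}-2z\right\rangle+\frac a\pi\int\mathrm dv\left\langle\frac{1+\dot z_+\dot z_-}{v^2+(z_+-z_-)^2}-\frac{1-\dot z_+\dot z_-}{v^2+(z_++z_-)^2}\right\rangle . \tag{23}
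$$

The brackets denote the average over $t$. Mass renormalisation amounts to taking the finite part at $v=0$.

Near the sphaleron we set

$$z=\tfrac12r+A\cos\omega t+B\cos2\omega t,\qquad \omega:=2\pi\tilde T,\qquad x:=\omega r .$$

Here $B=O(A^2)$, and higher harmonics affect $F$ only at $O(A^6)$. We exclude the isolated values of $\kappa$ at which one of them is marginal. In Appendix B we show that

$$
F=2-r-\frac ar+\tfrac12\Lambda(\omega)A^2+\tfrac12\Lambda(2\omega)B^2+c_3A^2B+c_4A^4+O(A^6), \tag{24}
$$

where

$$
\begin{aligned}
\Lambda(\omega)&=\omega^2-\tfrac23a\omega^3-\frac{2a}{r^3}\left[1+p_0(\omega r)\right],\\
c_3&=\frac{a}{2r^4}M(x),\qquad M(x):=3+2p_1(x)+p_1(2x),\\
c_4&=-\tfrac3{32}\omega^4+\tfrac7{60}a\omega^5-\frac{a}{16r^5}\left[36+4p_2(x)+p_2(2x)\right],
\end{aligned}
$$

and

$$
p_0:=(1+x)\mathrm e^{-x},\qquad p_1:=(3+3x+x^2)\mathrm e^{-x},\qquad p_2:=(12+12x+5x^2+x^3)\mathrm e^{-x}.
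$$

The sphaleron has $r^2=a$, and there $\Lambda/2\tilde T$ is the eigenvalue $\lambda_1$ of Ref. [3]. The line $\Lambda=0$ can be parameterised by $x$,

$$
r=\frac{x^2}{D},\qquad \kappa=4\pi r^2,\qquad \tilde T_1=\frac{D}{2\pi x},\qquad D(x):=2+2p_0(x)+\tfrac23x^3. \tag{25}
$$

On this line $\Lambda(2\omega)=N/r$, where $N(x):=4D(x)-D(2x)$. The function $N$ decreases from 12 and vanishes at $x_2\approx1.551$, corresponding to $\kappa_2\approx2.35$. We restrict attention to $x<x_2$, where the second harmonic is stable. In this range

$$2D-xD'=4+4p_0+2x^2\mathrm e^{-x}-\tfrac23x^3>0 .$$

Hence $\kappa$ increases with $x$, and $\partial_\omega\Lambda=(2D-xD')/x$ is positive.

Making Eq. (24) stationary with respect to $r$ and $B$ gives

$$\delta r=\frac{3+p_1(x)}{2r}A^2,\qquad B=-\frac{M}{2rN}A^2 .$$

Substituting back, with $F_S$ the free energy of the sphaleron,

$$F=F_S+\tfrac12\Lambda A^2+\frac{b(x)}{r^3}A^4+O(A^6), \tag{26}$$

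where

$$
\boxed{\;b(x)=\frac{[3+p_1(x)]^2}{4}-\frac{M^2}{8N}-\frac{36+4p_2(x)+p_2(2x)}{16}-\frac{3x^2D}{32}+\frac{7x^5}{60}.\;} \tag{27}
$$

The W instanton has $A^2=-\Lambda r^3/4b$, and its action is

$$
\tilde S_W=\frac{2(1-\sqrt a)}{\tilde T}-\frac{\pi^3r^4(2D-xD')^2}{2x^3\,b(x)}\,(\tilde T-\tilde T_1)^2+O\big((\tilde T-\tilde T_1)^3\big). \tag{28}
$$

The coefficient here is exact in $\kappa$. For $x\to0$ we have $b\to3/2$, and the second term becomes $-\frac{\sqrt2}{3}\pi^{7/4}\kappa^{5/4}(\tilde T-\tilde T_1)^2$. This is the non-relativistic result of Ref. [3].

In Appendix C we show that $b$ is strictly decreasing on $0<x<x_2$. Some values are as follows.

| $x$ | $\kappa$ | $\tilde T_1$ | $b$ |
|---|---|---|---|
| 0 | 0 | $\infty$ | $1.5$ |
| 1 | 0.734 | 0.659 | $0.489$ |
| 1.16 | 1.178 | 0.603 | $0.029$ |
| 1.17 | 1.208 | 0.601 | $-0.007$ |
| 1.2 | 1.300 | 0.594 | $-0.125$ |

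There is therefore exactly one zero, at $x\approx1.168$. This is a tricritical point,

$$(\kappa_t,\tilde T_t)\approx(1.20,\ 0.60). \tag{29}$$

For $\kappa<\kappa_t$, the W instanton branches towards lower temperatures and has smaller action than the sphaleron. This is the second order transition seen numerically for $\kappa\le1$ [3].

For $\kappa_t<\kappa<\kappa_2$, it branches towards higher temperatures and has larger action. It also has an extra negative mode, since $\partial_A^2F=-2\Lambda<0$. The sphaleron then loses stability with no nearby solution to take over. By the criterion of Refs. [17,18], the transition is of first order.

## V. Conclusions

We have extended the weak field calculation of thermal Schwinger pair production from the logarithm of the rate to the rate itself. Equation (11) covers temperatures from zero to just above $gE/2m$, including those where the earlier expansion diverges. Equation (16) covers the W instanton at temperatures of the order of, but below, the sphaleron transition. Both are asymptotic results as $E\to0$ at any fixed coupling. Their prefactors are quantitatively reliable only when $g^2\kappa^{1/4}$ and $\epsilon\kappa^{-3/4}$ are small, which requires very weak fields for both monopoles and electrons.

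The phase diagram changes in two ways. The C instanton continues above $\tilde T=1/2$, and as $\kappa\to0$ the C and W phases are exchanged by a symmetry with fixed point $\tilde T=1/\sqrt2$. The line of second order W–S transitions ends at $\kappa\approx1.20$.

Some questions remain open. We have not established the existence of the relativistic neck, or calculated $h$ and $H$ at general angles, so Eqs. (20) and (22) hold under the conditions stated with them. We have not located the first order line beyond the tricritical point, which requires solutions of finite amplitude.

Finally, Eq. (29) is a property of the pointlike action (1). At that point the separation of the charges is only about three classical radii, and the self-force destabilises the fifth and higher harmonics. For 't Hooft–Polyakov monopoles one should therefore expect finite size corrections. These could be found by extending the field theory calculation of Ref. [19] to finite temperature.

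## Appendix A: Elliptic integrals

For the C neck, substitute $r=r_0+\Delta\cot^2\varphi$, where $r_0=\Delta k'^2$. Then

$$
\int_{r_0}^\infty\frac{\mathrm dr}{rp}=\frac{2\mathsf K}{\sqrt\Delta},\qquad
\int_{r_0}^R\frac{\mathrm dr}{p}=2\sqrt R-2\sqrt\Delta\,(\mathsf E-k'^2\mathsf K)+o(1).
$$

The first integral equals both $2\tau_0$ and $-\partial_a\Phi$. The second gives $\partial_d\Phi=2\sqrt\Delta(\mathsf E-k'^2\mathsf K)$. Rescaling $r$ shows that

$$\tfrac32\Phi=d\,\partial_d\Phi+2a\,\partial_a\Phi .$$

With $d=\Delta(1-2k^2)$ and $a=\Delta^2k^2k'^2$, this gives Eq. (7).

For the W instanton, substitute $r=r_+(1-k^2\sin^2\varphi)$. Then

$$
-\partial_a\Sigma=\int_{r_-}^{r_+}\frac{\mathrm dr}{rp}=\frac{2\mathsf K}{\sqrt{r_+}},\qquad
\partial_w\Sigma=\int_{r_-}^{r_+}\frac{\mathrm dr}{p}=2\sqrt{r_+}\,\mathsf E .
$$

These are the periods in $\tau$ and in $x^4$ respectively. The same scaling relation gives $\Sigma$. Equation (13) follows from $w=\sqrt a\,(k'+1/k')$ and $\mathrm d\mathsf E/\mathrm dk'=k'(\mathsf K-\mathsf E)/k^2$.

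## Appendix B: Expansion about the sphaleron

The length term in Eq. (23) gives

$$2+\tfrac12\omega^2A^2+2\omega^2B^2-\tfrac3{32}\omega^4A^4 .$$

The self-interaction is even in the displacement, so it has no cubic term. For the first harmonic, the quadratic and quartic terms of its averaged integrand are

$$
A^2\left[\frac{\omega^2\cos\omega v}{2v^2}-\frac{1-\cos\omega v}{v^4}\right]
+A^4\left[\frac{3(3-4\cos\omega v+\cos2\omega v)}{4v^6}-\frac{\omega^2(\cos\omega v-\cos2\omega v)}{4v^4}\right].
$$

The finite part of $\int v^{-2n}\cos\omega v\,\mathrm dv$ is $(-1)^n\pi\omega^{2n-1}/(2n-1)!$. Multiplying by $a/\pi$ gives

$$-\tfrac13a\omega^3A^2+\left(-\tfrac7{40}+\tfrac7{24}\right)a\omega^5A^4=-\tfrac13a\omega^3A^2+\tfrac7{60}a\omega^5A^4 .$$

The $B^2$ term follows from $\omega\to2\omega$.

For the mutual interaction, let $Z:=z_++z_-$ and

$$
\Psi(v,Z):=-\frac Zv\arctan\frac vZ-\frac12\log(v^2+Z^2),\qquad \Psi_{ZZ}=\frac1{v^2+Z^2}.
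$$

The total derivatives along the two worldlines are $\pm\partial_v+\dot z_\pm\partial_Z$. Hence $\dot z_+\dot z_-\Psi_{ZZ}$ equals $-\Psi_{vv}$ up to total derivatives, whose boundary terms vanish. The mutual interaction is therefore

$$-\frac a\pi\int\mathrm dv\,\langle U(v,Z)\rangle,\qquad U:=\Psi_{ZZ}+\Psi_{vv}.$$

At fixed $Z$ we have $\int U\,\mathrm dv=\pi/Z$ and $U_{ZZ}=4/(v^2+Z^2)^2$. Fourier transforming the latter and differentiating gives

$$
\frac1\pi\int\mathrm dv\,\cos\omega v\;\partial_Z^{\,2+j}U=\frac{2(-1)^j\,p_j(\omega Z)}{Z^{3+j}},\qquad j=0,1,2 .
$$

We now expand $U$ in $Y:=Z-r$. To the required order $\langle Y\rangle=0$ and

$$
\begin{aligned}
\langle Y^2\rangle&=A^2(1+\cos\omega v)+B^2(1+\cos2\omega v),\\
\langle Y^3\rangle&=\tfrac32A^2B\,(1+2\cos\omega v+\cos2\omega v),\\
\langle Y^4\rangle&=\tfrac34A^4\,(3+4\cos\omega v+\cos2\omega v).
\end{aligned}
$$

Using $p_0(0)=1$, $p_1(0)=3$ and $p_2(0)=12$, and adding the other contributions, gives Eq. (24).

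## Appendix C: Monotonicity of the quartic coefficient

Define

$$
q:=(2+2x+x^2)\mathrm e^{-x},\qquad P:=\tfrac12p_0(x)+p_0(2x),\qquad Q:=x+\mathrm e^{-x}-\mathrm e^{-2x},\qquad \mu:=M/N .
$$

Then $p_1'=-xp_0$, $p_2'=-xq$, $M'=-4xP$ and $N'=-8xQ$. It follows that

$$
\frac{b'}{x}=-\frac{p_0(3+p_1)}2-\frac{3(1+p_0)}8+\frac{13x^3}{48}+\frac{q(x)+q(2x)}4+\frac{3x^2\mathrm e^{-x}}{16}+\left(\mu P-\mu^2Q\right).
$$

On any interval we can bound each term separately.

- The first three terms increase with $x$, so we evaluate them at the right end.
- The fourth decreases, so we evaluate it at the left end.
- The fifth is at most $3/(4\mathrm e^2)<0.102$.
- On $[0,0.5]$ the last bracket is at most $M(0)P(0)/N(0.5)<1.57$. Elsewhere it is at most $P^2/4Q$, which decreases, so we evaluate that at the left end.

The resulting upper bounds on $b'/x$ are below $-0.6$ on $[0,0.5]$, below $-0.1$ on $[0.5,1.3]$, and below $-0.05$ on $[1.3,1.56]$. As $x_2<1.56$, we have $b'<0$ throughout $0<x<x_2$.
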